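\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}

\begin{document}

\title[Hermite property: an elementary proof]
{An Elementary Proof of the Hermite Property for Algebras of Almost
Periodic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A75; Secondary 46J10, 13C10}
\keywords{Almost periodic functions, Hermite rings, Wiener algebra,
unimodular rows}

\begin{abstract}
A short proof is given of the theorem of Rodman and Spitkovsky that
the uniform algebra and the Wiener algebra of almost periodic
functions of several variables, with Bohr-Fourier spectrum in a
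subsemigroup of a halfspace, are Hermite rings. A unimodular row is
carried to a constant row by finitely many explicit rank one
perturbations of the identity matrix. The proof is the same for both
algebras, and uses neither maximal ideal spaces, nor Lin's theorem,
nor induction on the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

For $\lambda,x\in\R^k$ write $e_\lambda(x)=e^{i\scal{\lambda,x}}$,
where $\scal{\cdot,\cdot}$ is the Euclidean inner product. A finite
linear combination of the functions $e_\lambda$ will be called a
{\em polynomial}. The closure of the set of polynomials in the
supremum norm $\|\cdot\|_\infty$ is the algebra $AP^k$ of {\em almost
periodic functions}. Each $f\in AP^k$ has a {\em mean} and {\em
Bohr-Fourier coefficients},
\[
M\{f\}=\lim_{T\to\infty}\frac1{(2T)^k}\int_{[-T,T]^k}f(x)\,dx,
\qquad f_\lambda=M\{fe_{-\lambda}\},
\]
and $\sigma(f)=\{\lambda\colon f_\lambda\neq0\}$ is its {\em
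Bohr-Fourier spectrum}. The sums $f=\sum_\lambda f_\lambda e_\lambda$
with $\|f\|_W:=\sum_\lambda|f_\lambda|<\infty$ form the {\em Wiener
algebra} $APW^k$. Given an additive semigroup $\Sigma\subseteq\R^k$
containing $0$, put
\[
AP^k_\Sigma=\{f\in AP^k\colon\sigma(f)\subseteq\Sigma\},\qquad
APW^k_\Sigma=APW^k\cap AP^k_\Sigma .
\]
These are unital Banach algebras under the norms $\|\cdot\|_\infty$
and $\|\cdot\|_W$, respectively.

By a {\em halfspace} we mean, as in \cite{RS}, a set $S\subset\R^k$
that is closed under addition and under multiplication by nonnegative
numbers, and satisfies
\[
S\cup(-S)=\R^k,\qquad S\cap(-S)=\{0\}.
\]

Let $\CR$ be a commutative ring with unity. A row
$a\in\CR^{1\times n}$ is {\em unimodular} if $ab=1$ for some column
$b\in\CR^{n\times1}$, and it {\em can be complemented} if it is the
first row of a matrix invertible in $\CR^{n\times n}$. When all
unimodular rows can be complemented, $\CR$ is an {\em Hermite ring}.

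The purpose of this paper is to give a simple proof of the main
theorem of Rodman and Spitkovsky \cite[Theorem 1.2]{RS}.

\begin{thm}\label{main}
If an additive semigroup $\Sigma$ contains $0$ and lies in a
halfspace $S\subset\R^k$, then $AP^k_\Sigma$ and $APW^k_\Sigma$ are
Hermite rings.
\end{thm}

The proof in \cite{RS} shows that the maximal ideal spaces of the two
algebras are contractible, extending Brudnyi's result \cite{Bru} for
$AP^1_\Sigma$. It uses polynomial convexity, the classification of
linear orders on $\R^k$, and induction on $k$. The Hermite property
then comes from Lin's theorem \cite{Lin}, which transfers the
complementation problem to continuous functions on the maximal ideal
space and rests on the theory of holomorphic fiber bundles. The later
proofs known to us also pass through the maximal ideal space. This is
so for the stronger results on projective freeness of Brudnyi, Rodman
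and Spitkovsky \cite{BRS} and of Brudnyi and Sasane
\cite[Section 6.2]{BS}. Mirotin \cite{Mir} has a short proof of
contractibility for semigroup measure algebras, and then applies
Lin's theorem. Mortini and Rupp \cite[Section 8]{MR} give a short
derivation of Lin's theorem from the Arens--Novodvorskii--Taylor
theorem.

Our proof stays inside the algebra. Two of its ideas are borrowed.
The deformation $e_\lambda\mapsto t^{\scal{\lambda,y}}e_\lambda$ is
the one applied to multiplicative functionals in \cite{Bru,RS}, and
the Poisson formula is used to estimate it in \cite{RS}. Closest to
our use of it is the work of Sasane \cite{Sas}, who applies it for
$k=1$ directly to matrices of determinant one, in order to write them
as products of elementary matrices. The second idea, that nearby
unimodular rows over a Banach algebra differ by an invertible factor,
is classical in the theory of stable ranks; see \cite{CL,Rie} and
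\cite[Section 2]{MR}.

What we add is the order of the steps. We first replace the identity
$ab=1$ by an inequality $\|1-pq\|<1$ with polynomial $p$ and $q$, and
only then choose the direction $y$. For $k\geq2$ no linear functional
is strictly positive on all of $S\setminus\{0\}$, which is the reason
for the induction in \cite{RS}. There is always one that is strictly
positive on the finitely many nonzero frequencies of $p$ and $q$. A
single deformation therefore takes $p$ to a constant row, and only
polynomials ever have to be deformed. Contractibility of the maximal
ideal spaces is neither used nor proved.

Section~\ref{aux} contains two standard facts, with their proofs.
Theorem~\ref{main} is proved in Section~\ref{mp}. Section~\ref{ext},
which is not needed for that proof, adapts the argument to a wider
class of semigroups and to real coefficients.

Throughout, $\CA$ stands for either $AP^k_\Sigma$ or $APW^k_\Sigma$,
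and $\|\cdot\|$ for its norm. From the theory of Banach algebras we
need only the Neumann series: if $f\in\CA$ and $\|1-f\|<1$, then $f$
is invertible in $\CA$.

\section{Auxiliary results}\label{aux}

\subsection{Rank one perturbations}

\begin{lem}\label{step}
Let $\CR$ be a commutative ring with unity and
$a,a'\in\CR^{1\times n}$. Suppose that $aq$ and $a'q$ are both
invertible in $\CR$ for some $q\in\CR^{n\times1}$. If $a$ can be
complemented, then so can $a'$.
\end{lem}

\begin{proof}
The matrix
\begin{equation}\label{U}
U=I+(aq)^{-1}q\,(a'-a)
\end{equation}
satisfies $aU=a'$. It is invertible, since
$\det U=1+(aq)^{-1}(a'-a)q=(aq)^{-1}(a'q)$. If $F$ is invertible with
first row $a$, then $FU$ is invertible with first row $a'$.
\end{proof}

\subsection{Approximation by polynomials}

For the uniform norm, the next statement is the classical
Bochner--Fej\'er theorem (see \cite{Bes} for $k=1$). We recall the
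usual proof for completeness.

\begin{prop}\label{dense}
Every $f\in\CA$ is a limit in $\CA$ of finite sums
$\sum_\lambda c_\lambda f_\lambda e_\lambda$ with real $c_\lambda$.
In particular, the polynomials with spectrum in $\Sigma$ are dense in
$\CA$.
\end{prop}

\begin{proof}
In the Wiener norm, take partial sums. In the uniform norm, let $h$
be a polynomial with $\|f-h\|_\infty<\varepsilon$, and let
$\beta_1,\dots,\beta_d$ be a basis of the free abelian group
generated by $\sigma(h)$. The product of Fej\'er kernels
\[
K_N=\prod_{j=1}^d\ \sum_{|m|<N}\Bigl(1-\frac{|m|}N\Bigr)e_{m\beta_j}
=\sum_\lambda c_{N,\lambda}e_\lambda
\]
is nonnegative and has mean $1$, and $c_{N,\lambda}\to1$ as
$N\to\infty$ for each $\lambda\in\sigma(h)$. Hence the operators
\[
(T_Ng)(x)=M\{g(\cdot)K_N(x-\cdot)\}
=\sum_\lambda c_{N,\lambda}g_\lambda e_\lambda(x)
\]
are contractions on $AP^k$, and $T_Nh\to h$. Thus
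$\|f-T_Nf\|_\infty<3\varepsilon$ for large $N$.
\end{proof}

\section{Proof of the main result}\label{mp}

For a finite set $\Omega\subset\R^k$, denote by $\CP_\Omega$ the
algebra of polynomials generated by $1$ and the $e_\lambda$,
$\lambda\in\Omega$.

\begin{lem}\label{deform}
If the convex hull of $\Omega$ does not contain $0$, then there are
unital algebra homomorphisms $H_t\colon\CP_\Omega\to\CP_\Omega$,
$0\leq t\leq1$, such that for every $f\in\CP_\Omega$, and in both
norms:
\begin{itemize}
\item[(a)] $H_1f=f$, and $H_0f$ is a constant;
\item[(b)] $H_tf$ depends continuously on $t$;
\item[(c)] $\|H_tf\|\leq\|f\|$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\Omega$ is not empty. The point $y$ of its convex
hull nearest to the origin satisfies
$\scal{\lambda,y}\geq\scal{y,y}>0$ for $\lambda\in\Omega$. By
additivity, $\scal{\lambda,y}>0$ for every nonzero $\lambda$ with
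$e_\lambda\in\CP_\Omega$. With the convention $0^0=1$, put
\[
H_tf=\sum_\lambda t^{\scal{\lambda,y}}f_\lambda e_\lambda .
\]
Since the exponent is additive in $\lambda$, this is a unital
homomorphism. The sum is finite, so (a) and (b) are clear, as is (c)
for the Wiener norm. For the uniform norm and $t>0$, the identity
$\frac1\pi\int_\R e^{isu}(1+u^2)^{-1}du=e^{-|s|}$, applied to each
term of $f$, gives
\[
(H_tf)(x)=\frac1\pi\int_\R f\bigl(x+u(\log t)y\bigr)\frac{du}{1+u^2}.
\]
The right hand side is an average of values of $f$, which proves (c).
The case $t=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\CA^{1\times n}$, $b\in\CA^{n\times1}$ and $ab=1$. By
Proposition~\ref{dense}, we can choose a column $q$ close to $b$, and
then a row $p$ close to $a$, whose entries are polynomials in $\CA$
and for which
\[
\|1-aq\|<1,\qquad\|1-pq\|<1 .
\]
Both $aq$ and $pq$ are invertible, so by Lemma~\ref{step} it suffices
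to complement $p$.

Let $\Omega$ consist of the nonzero points in the spectra of the
entries of $p$ and $q$. These entries lie in $\CP_\Omega$, and
$\CP_\Omega\subseteq\CA$ because $\Sigma$ is a semigroup containing
$0$. The set $S\setminus\{0\}$ contains $\Omega$, and it is convex
because $S$ is a convex cone with $S\cap(-S)=\{0\}$. So
Lemma~\ref{deform} applies. Put $p^{(t)}=H_tp$ and $q^{(t)}=H_tq$,
entry by entry. Then
\[
\|1-p^{(t)}q^{(t)}\|=\|H_t(1-pq)\|\leq\|1-pq\|<1,
\qquad 0\leq t\leq1 .
\]
The map $(s,t)\mapsto p^{(s)}q^{(t)}$ is uniformly continuous on
$[0,1]^2$. Hence there is a positive integer $N$ such that
\begin{equation}\label{near}
\|1-p^{(s)}q^{(t)}\|<1\quad\text{whenever}\quad|s-t|\leq1/N .
\end{equation}
The row $p^{(0)}$ is constant, and is nonzero by (\ref{near}), so it
can be complemented over $\C$. By (\ref{near}) again, for
$j=1,\dots,N$ the rows $p^{((j-1)/N)}$ and $p^{(j/N)}$ both have an
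invertible product with the column $q^{(j/N)}$. Applying
Lemma~\ref{step} $N$ times, we find that $p^{(1)}=p$ can be
complemented.
\end{proof}

The completion of $a$ obtained in this way is the product of a
constant invertible matrix and $N+1$ matrices of the form (\ref{U}).

\section{Pointed semigroups and real coefficients}\label{ext}

The halfspace served only to make Lemma~\ref{deform} applicable. As
was shown in \cite{BRS}, it is enough to assume that $\Sigma$ is {\em
pointed}, that is, $\Sigma\cap(-\Sigma)=\{0\}$. Our argument gives
this as well. It also applies to real algebras, which Lin's theorem
does not cover.

\begin{thm}
Let $\Sigma\subset\R^k$ be a pointed additive semigroup. Then
$AP^k_\Sigma$ and $APW^k_\Sigma$ are Hermite rings, and so are their
real subalgebras consisting of the functions with real Bohr-Fourier
coefficients.
\end{thm}

\begin{proof}
We check that the conclusion of Lemma~\ref{deform} holds for every
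nonempty finite $\Omega\subseteq\Sigma\setminus\{0\}$. Let
$\beta_1,\dots,\beta_d$ be a basis of the group generated by
$\Omega$, and let $m(\lambda)\in\Z^d$ be the coordinate vector of an
element $\lambda$ of this group. By Kronecker's theorem, the points
$(e_{\beta_1}(x),\dots,e_{\beta_d}(x))$, $x\in\R^k$, are dense in the
torus $\T^d$. Therefore $e_\lambda\mapsto e_{m(\lambda)}$ defines an
isomorphism of $\CP_\Omega$ onto $\CP_{m(\Omega)}$ which is isometric
in both norms.

Suppose that $0$ is a convex combination of points of $m(\Omega)$.
These points have integer coordinates, so the weights can be taken
rational. Clearing denominators, we obtain a nonempty sum of elements
of $\Omega$ equal to $0$. Any term $\lambda$ of this sum has
$-\lambda\in\Sigma$, a contradiction. Thus Lemma~\ref{deform} applies
to $m(\Omega)\subset\R^d$, and the isomorphism carries the maps $H_t$
back to $\CP_\Omega$. The proof of Theorem~\ref{main} now goes
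through unchanged.

By Proposition~\ref{dense}, the functions in $\CA$ with real
coefficients form the closure of the polynomials in $\CA$ with real
coefficients. This closed real subalgebra is preserved by the Neumann
series and by (\ref{U}), and the maps $H_t$ keep coefficients real.
Since a nonzero row in $\R^{1\times n}$ can be complemented over
$\R$, the whole proof can be carried out within this subalgebra.
\end{proof}

\end{document}
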